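# Sharp upper estimates for the distance in BMO to $L^\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the best constant in the upper estimate of the Garnett–Jones theorem on the line and on an interval. For every $p\ge1$ it is the $\mathrm{BMO}^p$ norm of $\log|x|$. For cubes in $\mathbb R^n$ we show that the best constant has exact order $p+\sqrt{pn}$.

## 1. Introduction

All functions below are real-valued, and all cubes have sides parallel to the axes. Write $\langle\varphi\rangle_Q$ for the mean of $\varphi$ on a cube $Q\subset\mathbb R^n$. For $1\le p<\infty$, put
$$
\operatorname{osc}_p(\varphi,Q)=\big\langle|\varphi-\langle\varphi\rangle_Q|^p\big\rangle_Q^{1/p},\qquad \|\varphi\|_{\mathrm{BMO}^p}=\sup_Q\operatorname{osc}_p(\varphi,Q).
$$
We compare two measures of how far $\varphi\in\mathrm{BMO}$ is from being bounded:
$$
\operatorname{dist}_p(\varphi)=\inf_{b\in L^\infty}\|\varphi-b\|_{\mathrm{BMO}^p},\qquad
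\varepsilon(\varphi)=\inf\Big\{\varepsilon>0:\ \sup_Q\big\langle e^{|\varphi-\langle\varphi\rangle_Q|/\varepsilon}\big\rangle_Q<\infty\Big\}.
$$
Equivalently, $\varepsilon(\varphi)$ is the infimum of those $\varepsilon$ for which $e^{\varphi/\varepsilon}$ is an $A_2$ weight. The same notation is used for functions on a fixed interval, with suprema taken over its subintervals.

Garnett and Jones [4] proved that
$$
C_1(p,n)\,\varepsilon(\varphi)\le\operatorname{dist}_p(\varphi)\le C_2(p,n)\,\varepsilon(\varphi).\tag{1.1}
$$
We let $C_1$ and $C_2$ denote the best constants. The left inequality follows from the John–Nirenberg theorem. The right one is the substantial half, since it requires constructing a bounded approximant.

Slavin [10] raised the question of finding the sharp constants in (1.1). On an interval, $C_1$ was found in [10] for $1\le p\le2$, and by Slavin and Vasyunin [11] for $p>2$, using Bellman functions. In higher dimensions, Xie's dimension-free John–Nirenberg inequality [14] bounds $C_1$ below by an absolute constant.

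Much less is known about $C_2$. Besides the original proof of the upper estimate, there are Varopoulos's probabilistic proof [12] and a proof that combines Jones factorization [6] with the Coifman–Rochberg theorem [2]. Nielsen and Šikić [7] recently proved the analog of (1.1) for rectangles, with unspecified dimensional constants. To our knowledge, $C_2(p,n)$ has not been computed for any $p$ or $n$, nor has its growth in $n$ been determined. We compute it for $n=1$ and find its order in both parameters.

Let us describe the method. As in [4], we assemble a function of small norm from bounded blocks, one for each generation of a stopping construction. On the line, a block is the logarithm of the arrival time of a system of growing intervals that merge on contact. This process is one-dimensional partial balayage [3], and it resembles the ball constructions of Jerrard [5] and Sandier [9]. The key point is that, on any test interval, no such system produces more oscillation than a single growing interval. We then separate the generations so widely that a test interval sees essentially one block.

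In $\mathbb R^n$ we apply Rubio de Francia's iteration [8] to an average of coordinate averaging operators, and estimate the result by the entropy method [1]. Coordinate operators and such an iteration also appear in [7], as does the device of singling out the longest step in a product of averages, which we use in Lemma 4.3.

Section 2 contains the statements. The block is built in Section 3 and the approximants in Section 4. Section 5 treats the extremal functions, Section 6 completes the proofs, and Section 7 evaluates the constant for $p=1,2$.

## 2. Sharp inequalities

Let
$$
K_p=\max_{0\le\alpha\le1/2}\operatorname{osc}_p\big(\log|x|,\,(-\alpha,1-\alpha)\big).\tag{2.1}
$$
We will see that $K_p=\|\log|x|\|_{\mathrm{BMO}^p(\mathbb R)}$.

**Theorem 2.1.** *Let $1\le p<\infty$. Every BMO function $\varphi$ on $\mathbb R$, or on a bounded interval, satisfies*
$$
\operatorname{dist}_p(\varphi)\le K_p\,\varepsilon(\varphi).
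$$
*Equality holds for $\varphi=\log|x|$, both on $\mathbb R$ and on $(-1,1)$. Thus $C_2(p,1)=K_p$.*

On an interval, the sharp lower constant of [10, Corollary 1.5] and [11] is $\operatorname{osc}_p(\log x,(0,1))$, the value at $\alpha=0$ in (2.1). Both constants in (1.1) are therefore now known there. Two cases are worth recording.

**Corollary 2.2.** *On a bounded interval,*
$$
\tfrac2e\,\varepsilon(\varphi)\le\operatorname{dist}_1(\varphi)\le K_1\,\varepsilon(\varphi),\qquad
\varepsilon(\varphi)\le\operatorname{dist}_2(\varphi)\le K_2\,\varepsilon(\varphi),
$$
*and all four constants are sharp. Here $K_1\approx0.93$, and $K_2=1.1996\ldots$ is the positive root of $s\tanh s=1$.*

Unlike the lower estimate in (1.1), the upper one is not dimension-free.

**Theorem 2.3.** *There are absolute constants $c,C>0$ such that for all $n\ge1$ and $1\le p<\infty$,*
$$
c\,(p+\sqrt{pn})\le C_2(p,n)\le C\,(p+\sqrt{pn}).
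$$
*In particular, in the original setting $p=1$ of [4], the best constant has order $\sqrt n$.*

**Remark 2.4.** We do not determine the exact value of $C_2(p,n)$ for $n\ge2$.

Below, $M$ is the uncentered Hardy–Littlewood maximal operator over cubes. We will use the elementary fact that a finite family of intervals has a subfamily with the same union that covers no point more than twice.

## 3. Local approximants: the building block

Let $\mu$ be a finite, nonempty sum of positive point masses on $\mathbb R$. Define an increasing family of sets $\Omega_z$, $z\ge0$, as follows. Start with $\Omega_0=\operatorname{supp}\mu$. As $z$ increases, both endpoints of each component $J$ of $\Omega_z$ move outward with speed $\mu(J)/2$. Components that touch become one component.

There are finitely many collisions, and both length and mass add at a collision. Hence
$$
|J|=z\,\mu(J)\quad\text{for every component $J$ of $\Omega_z$.}\tag{3.1}
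$$
Let $\rho(x)=\min\{z:x\in\Omega_z\}$.

**Lemma 3.1.** *If $h:\mathbb R\to\mathbb R$ is nondecreasing and $1$-Lipschitz, then $\|h(\log\rho)\|_{\mathrm{BMO}^p}\le K_p$.*

*Proof.* The construction commutes with affine changes of variable, provided the masses are rescaled. It is thus enough to estimate the oscillation on $I=[0,1]$.

*Step 1: a differential inequality.* Let $m(z)=|\Omega_z\cap I|$. This function is continuous and piecewise linear, vanishes at $0$, and equals $1$ for large $z$. Let $\kappa(z)$ be the total mass of the components of $\Omega_z$ that meet $I$. It is nondecreasing in $z$.

While $m(z)<1$, no component contains $I$. So each component meeting $I$ has an endpoint that is moving into the uncovered part of $I$. Together with (3.1), this gives
$$
m(z)\le z\kappa(z),\qquad m'(z)\ge\tfrac12\kappa(z)\quad\text{while }m(z)<1,\tag{3.2}
$$
where $m'$ is the right derivative. In particular, $m$ is strictly increasing while $0<m<1$. The increasing rearrangement of $\log\rho$ on $I$ is $q(s)=\log m^{-1}(s)$, $0<s<1$. It is bounded above and is at least $\log(s/\mu(\mathbb R))$, so $q\in L^p(0,1)$.

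*Step 2: comparison with one growing interval.* Fix $s_0\in(0,1)$. We claim that there is a function $q_*$ with $\operatorname{osc}_p(q_*,(0,1))\le K_p$ such that
$$
q_*\le q\ \text{ on }(0,s_0),\qquad q_*\ge q\ \text{ on }(s_0,1).\tag{3.3}
$$

Let $z_0=m^{-1}(s_0)$. Since $m(z)/z$ is constant near $0$, it attains its maximum $\sigma>0$ on $(0,z_0]$ at some point $z_1$. By (3.2), $\kappa(z)\ge\kappa(z_1)\ge\sigma$ for $z\ge z_1$. Hence $m(z)-\sigma z/2$ is nondecreasing from $z_1$ until $m$ reaches $1$.

Put $\alpha=s_0-\sigma z_0/2$. This monotonicity and the inequality $s_0\le\sigma z_0$ give
$$
0<\sigma z_1/2\le\alpha\le s_0/2<1/2.
$$
Now let
$$
m_*(z)=\min\{\sigma z,\ \alpha+\sigma z/2,\ 1\}.
$$
This is the distribution function of $2|x|/\sigma$ on $(-\alpha,1-\alpha)$. We compare it with $m$ in three ranges.

- For $z\le z_1$, we have $m(z)\le\sigma z\le\alpha+\sigma z/2$.
- For $z_1\le z\le z_0$, we have $m(z)\le\sigma z$ by the choice of $\sigma$, and $m(z)\le\alpha+\sigma z/2$ by monotonicity.
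- For $z\ge z_0$, monotonicity gives $m(z)\ge\min\{\alpha+\sigma z/2,1\}$.

Thus $m\le m_*$ on $(0,z_0]$ and $m\ge m_*$ on $[z_0,\infty)$. It follows that $q_*=\log m_*^{-1}$ satisfies (3.3). Up to an additive constant, $q_*$ is equimeasurable with $\log|x|$ on $(-\alpha,1-\alpha)$, which proves the claim.

*Step 3: duality.* In this step, integrals and norms are over $(0,1)$, and a bar denotes the mean. Let
$$
u=h\circ q,\qquad g=|u-\bar u|^{p-1}\operatorname{sgn}(u-\bar u).
$$
The function $g-\bar g$ is nondecreasing and has mean zero. So there is $s_0\in(0,1)$ such that it is nonpositive to the left of $s_0$ and nonnegative to the right. Take $q_*$ from Step 2 for this $s_0$.

Since $q-u$ is nondecreasing, $\int(q-u)(g-\bar g)\ge0$. By (3.3), $\int(q_*-q)(g-\bar g)\ge0$. Therefore
$$
\|u-\bar u\|_p^p=\int u\,(g-\bar g)\le\int q_*\,(g-\bar g)=\int(q_*-\bar q_*)\,g\le K_p\|u-\bar u\|_p^{p-1}.
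$$
As $u$ is equimeasurable with $h(\log\rho)$ on $I$, the lemma follows. $\square$

For $\mu=2\delta_0$ we have $\rho=|x|$. The lemma thus confirms that $K_p=\|\log|x|\|_{\mathrm{BMO}^p(\mathbb R)}$.

**Corollary 3.2.** *Let $G\subset\mathbb R$ be open and of finite measure, and let $H>0$. There is a measurable function $a:\mathbb R\to[0,H]$ such that*
$$
a=H\ \text{ a.e. on }G,\qquad a=0\ \text{ a.e. on }\{M\chi_G<e^{-H}\},\qquad \|a\|_{\mathrm{BMO}^p}\le K_p.
$$

*Proof.* If $G$ is empty, take $a=0$. Suppose next that $G$ has finitely many components. Place at the center of each a mass equal to its length. Then $\Omega_1=\overline G$. By (3.1), every component $J$ of $\Omega_{e^H}$ satisfies $|J\cap G|=e^{-H}|J|$, so $M\chi_G\ge e^{-H}$ on $\Omega_{e^H}$. By Lemma 3.1, the function
$$
a=H-\min\{H,(\log\rho)_+\}
$$
has all the required properties.

In general, apply this to the union of the first $N$ components of $G$, and take a weak-$*$ limit point in $L^\infty$ as $N\to\infty$. The pointwise properties pass to the limit. So does the norm bound, since $\operatorname{osc}_p(\cdot,I)$ is weakly lower semicontinuous on $L^p(I)$. $\square$

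## 4. Global approximants

### 4.1. The case $n=1$

Factoring $e^\varphi$ into two $A_1$ weights would cost a factor of $2$ in the final estimate. We therefore construct a single weight that controls the increments of $\varphi$ of both signs.

**Lemma 4.1.** *Let $\varphi\in\mathrm{BMO}(\mathbb R)$ and $\varepsilon(\varphi)<1$. There are $r>1$, $A\ge1$, and a positive function $W\in L^r(\mathbb R)$ such that for a.e. $x$ and every interval $I\ni x$,*
$$
e^{|\varphi(x)-\langle\varphi\rangle_I|}\,\langle W\rangle_I\le A\,W(x).\tag{4.1}
$$

*Proof.* Choose $r>1$ with $B=\sup_I\langle e^{r|\varphi-\langle\varphi\rangle_I|}\rangle_I<\infty$. We show that the sublinear operator
$$
Sf(x)=\sup_{I\ni x}e^{|\varphi(x)-\langle\varphi\rangle_I|}\,\langle|f|\rangle_I
$$
is bounded on $L^r$. By continuity, it is enough to use open intervals in this supremum.

For $j\in\mathbb Z$, let $\mathcal I_j$ be the family of open intervals with $j\le\langle\varphi\rangle_I<j+1$, and let $M_j$ be the maximal operator over $\mathcal I_j$. Put
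$$
v_j=e^{r|\varphi-j|},\qquad F_j=\{v_j\le2e^rB\}.
$$
For $I\in\mathcal I_j$, Chebyshev's inequality gives $|I\cap F_j|\ge|I|/2$, and so
$$
\int_Iv_j\le e^rB|I|\le2e^rB\,|I\cap F_j|.
$$
Any compact subset of $\{M_jf>\lambda\}$ is covered by finitely many intervals of $\mathcal I_j$ that lie in $\{Mf>\lambda\}$ and overlap at most twice. Hence
$$
\int_{\{M_jf>\lambda\}}v_j\le4e^rB\,\big|F_j\cap\{Mf>\lambda\}\big|.
$$
Integrate this against $r\lambda^{r-1}d\lambda$ and sum in $j$. Since $(Sf)^r\le e^r\sum_jv_j(M_jf)^r$, we obtain
$$
\int(Sf)^r\le4e^{2r}B\sum_j\int_{F_j}(Mf)^r.
$$
The sets $F_j$ have bounded overlap, so $S$ is bounded on $L^r$.

Now take $A=2\|S\|$ and $W=\sum_{k\ge0}A^{-k}S^k\chi_{(0,1)}$. Then $W$ is positive, $W\in L^r$, and $SW\le AW$. $\square$

**Proposition 4.2.** *If $\varphi\in\mathrm{BMO}(\mathbb R)$ and $\varepsilon(\varphi)<1$, then $\operatorname{dist}_p(\varphi)\le K_p$.*

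*Proof.* Take $W$ and $A$ from Lemma 4.1, so that $W\le MW\le AW$ a.e. Fix $H>0$ with $e^{\sqrt H}>A$, and put
$$
\Delta=H+\sqrt H,\qquad\Lambda=\Delta+\log(2A),\qquad U_k=\{MW>e^{k\Delta}\},\quad k\in\mathbb Z.
$$
The sets $U_k$ are open, decreasing, and of finite measure, and $|U_k|\to0$ as $k\to\infty$. Every bounded interval lies in some $U_k$.

For each component $J$ of $U_k$,
$$
\tfrac12e^{k\Delta}\le\langle W\rangle_J\le e^{k\Delta}.\tag{4.2}
$$
The upper bound holds because the endpoints of $J$ are not in $U_k$. For the lower bound, cover a compact subset of $J$ by subintervals of $J$ on which the mean of $W$ exceeds $e^{k\Delta}$, with overlap at most two.

Define $\varphi_k$ on $U_k$ to be $\langle\varphi\rangle_J$ on each component $J$. Then
$$
|\varphi-\varphi_k|\le\Lambda\ \text{ a.e. on }U_k\setminus U_{k+1},\qquad|\varphi_{k+1}-\varphi_k|\le\Lambda\ \text{ on }U_{k+1}.\tag{4.3}
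$$
Indeed, use (4.1) with $I=J$, a component of $U_k$. The first estimate follows from (4.2) and the bound $W\le e^{(k+1)\Delta}$ a.e. off $U_{k+1}$. For the second, average (4.1) over a component $J'\subset J$ of $U_{k+1}$, and apply Jensen's inequality and (4.2).

Let $a_k$ be the function of Corollary 3.2 for $G=U_{k+1}$. We have $\chi_{U_{k+1}}\le Ae^{-(k+1)\Delta}W$ a.e., hence $M\chi_{U_{k+1}}\le Ae^{-(k+1)\Delta}MW$. Consequently,
$$
W\ge A^{-2}e^{k\Delta+\sqrt H}\quad\text{a.e. on }\{a_k\ne0\}.\tag{4.4}
$$

Put $c_k=H^{-1}(\varphi_k-\varphi_{k-1})$ on $U_k$ and $c_k=0$ elsewhere. Define
$$
\psi=\varphi_{k-1}+c_ka_k\quad\text{on }U_k\setminus U_{k+1}.
$$
By (4.3), $|c_k|\le\Lambda/H$ and $|\varphi-\psi|\le2\Lambda$ a.e. Since $a_i=H$ a.e. on $U_{i+1}$, telescoping gives
$$
\psi=\varphi_{k-1}+c_ka_k+\sum_{i>k}c_ia_i\quad\text{a.e. on }U_k.\tag{4.5}
$$

Now take a compact interval $I$, and let $k$ be the largest integer with $I\subset U_k$. Then $\varphi_{k-1}$ and $c_k$ are constant on $I$. Also, $I$ contains a point outside $U_{k+1}$, so $\langle W\rangle_I\le e^{(k+1)\Delta}$. For $i>k$, (4.4) and Chebyshev's inequality yield
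$$
\frac{|I\cap\{a_i\ne0\}|}{|I|}\le A^2e^{-\sqrt H}e^{-(i-k-1)\Delta}.
$$
Since $|c_ia_i|\le\Lambda$, it follows from (4.5) that
$$
\operatorname{osc}_p(\psi,I)\le\frac\Lambda H\,K_p+2\Lambda\,\frac{A^{2/p}e^{-\sqrt H/p}}{1-e^{-\Delta/p}}.
$$
The right side does not depend on $I$, so it bounds $\operatorname{dist}_p(\varphi)$. It tends to $K_p$ as $H\to\infty$. $\square$

### 4.2. The case of arbitrary $n$

Let $|x|_\infty=\max_i|x_i|$. For $j\in\mathbb Z$, let $E_j$ be averaging over the half-open dyadic cubes of side $2^j$, which we call $j$-cells. For $f\ge0$, define
$$
L_{j,i}f(x)=\frac1{4n+1}\sum_{|l|\le2n}E_jf(x+l2^je_i),\qquad
T_j=\frac12E_j+\frac1{2n}\sum_{i=1}^nL_{j,i},\qquad Tf=\sup_jT_jf.
$$
Each $T_j$ is a positive linear operator with $T_j1=1$. The function $T_jf$ is constant on $j$-cells. Its value at $x$ depends only on the values of $f$ in $\{y:|y-x|_\infty\le D2^j\}$, where $D=2n+1$.

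The number $L_{j,i}f(x)$ is an average of $E_jf$ over a segment through $x$ parallel to $e_i$. The dyadic maximal operator has norm at most $2$ on $L^2(\mathbb R^n)$, and $M$ has norm at most $2\sqrt2$ on $L^2(\mathbb R)$. Therefore
$$
\|Tf\|_2\le(1+2\sqrt2)\|f\|_2\le4\|f\|_2.\tag{4.6}
$$
The next lemma turns this into a pointwise bound for the powers of $T$. The dimension enters only through a factor that is polynomial in $k$.

**Lemma 4.3.** *For $f\ge0$, $k\ge1$, and $x\in\mathbb R^n$,*
$$
T^kf(x)\le k\,(6kD)^{n/2}\,4^k\,\big(M(f^2)(x)\big)^{1/2}.
$$

*Proof.* Fix $x$ and $k$. Let $R_jf=\sup_{i\le j}T_if$, and put
$$
\Gamma=\sup\big\{T_jR_j^{\,l}f(y):\ j\in\mathbb Z,\ 0\le l<k,\ |y-x|_\infty\le kD2^j\big\}.
$$
For such $j,l,y$, the function $T_jR_j^{\,l}f$ is constant on the $j$-cell containing $y$. On that cell it depends only on the values of $f$ in the cube $P$ with center $x$ and side $6kD2^j$. By (4.6),
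$$
2^{jn}\big(T_jR_j^{\,l}f(y)\big)^2\le\|T^{l+1}(f\chi_P)\|_2^2\le16^k\int_Pf^2.
$$
Thus $\Gamma\le(6kD)^{n/2}4^k(M(f^2)(x))^{1/2}$. It remains to show that $T^kf(x)\le k\Gamma$.

We prove by induction on $l=0,\dots,k-1$ that, for every $j$,
$$
T^lf(y)\le R_j^{\,l}f(y)+l\Gamma\quad\text{whenever }|y-x|_\infty\le(k-l)D2^j.\tag{4.7}
$$
This is trivial for $l=0$. Assume it for $l$, and let $|y-x|_\infty\le(k-l-1)D2^j$. If $i\le j$, then (4.7) gives
$$
T_iT^lf(y)\le T_iR_j^{\,l}f(y)+l\Gamma\le R_j^{\,l+1}f(y)+l\Gamma.
$$
If $i>j$, then (4.7) with $i$ in place of $j$ gives
$$
T_iT^lf(y)\le T_iR_i^{\,l}f(y)+l\Gamma\le(l+1)\Gamma.
$$
Taking the supremum over $i$ completes the induction.

Finally, (4.7) with $l=k-1$ shows that, for every $j$,
$$
T_jT^{k-1}f(x)\le T_jR_j^{\,k-1}f(x)+(k-1)\Gamma\le k\Gamma.\qquad\square
$$

**Lemma 4.4.** *If $V>0$ is locally integrable and $TV\le5V$ a.e., then $\|\log V\|_{\mathrm{BMO}^p}\le C(p+\sqrt{pn})$, with an absolute constant $C$.*

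*Proof.* Let $Q$ be a cube of side $\ell$, and choose $j$ with $n2^j<\ell\le2n2^j$. Then $Q$ lies in a cube $Q'$ made of $N^n$ $j$-cells, where $N=\lceil2^{-j}\ell\rceil+1$. We have
$$
n<N\le2n+1,\qquad|Q'|\le(1+2/n)^n|Q|\le e^2|Q|.
$$
Consequently, $\operatorname{osc}_p(\log V,Q)\le2e^2\langle|\log V-c|^p\rangle_{Q'}^{1/p}$ for every constant $c$.

Let $\mathbf E$ denote the average over $Q'$, and $\mathbf E_i$ the average over $Q'$ in the $i$-th variable alone. Put $U=E_jV$. From $T_jV\le5V$ we get $U\le10V$. Applying $E_j$ to the same inequality gives $\sum_iL_{j,i}U\le10nU$. On $Q'$ we have $\mathbf E_iU\le\frac{4n+1}NL_{j,i}U\le4L_{j,i}U$, and so
$$
\sum_{i=1}^n\mathbf E_iU\le40n\,U\quad\text{on }Q'.\tag{4.8}
$$
Also, $\mathbf E\,e^{|\log(V/U)|}\le\mathbf E(V/U)+\mathbf E(U/V)\le11$. Since $|t|^p\le p^pe^{|t|}$, this gives
$$
\big(\mathbf E|\log(V/U)|^p\big)^{1/p}\le11p.\tag{4.9}
$$

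It remains to estimate $\log U$, which takes finitely many values on $Q'$. For $F>0$, let $\operatorname{Ent}F=\mathbf E(F\log F)-\mathbf EF\log\mathbf EF$, and define $\operatorname{Ent}_i$ in the same way using $\mathbf E_i$. We use the subadditivity of entropy for product measures [1, Chapter 4]:
$$
\operatorname{Ent}F\le\sum_i\mathbf E\operatorname{Ent}_iF.
$$

Take $F=U^\lambda$ with $|\lambda|\le1/2$. Let $X$ be uniform in $Q'$, let $X^i$ be obtained from $X$ by resampling its $i$-th coordinate independently, and put $t_i=U(X^i)/U(X)$. Jensen's inequality gives $\log\mathbf E_iF\ge\mathbf E_i\log F$. By this and the exchangeability of $X$ and $X^i$,
$$
\mathbf E\operatorname{Ent}_iF\le\tfrac12\mathbf E\Big[\big(F(X^i)-F(X)\big)\log\frac{F(X^i)}{F(X)}\Big]
=\mathbf E\big[F(X)\,\lambda(t_i^\lambda-1)\log t_i\;\chi_{\{t_i>1\}}\big].
$$
For $t>1$ we have $\lambda(t^\lambda-1)\log t\le\lambda^2t^{1/2}\log^2t\le3\lambda^2t$. The mean of $t_i$ given $X$ is $(\mathbf E_iU/U)(X)$. Summing over $i$ and using (4.8), we find
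$$
\operatorname{Ent}F\le120n\lambda^2\,\mathbf EF.
$$

This says that $\lambda^{-1}\log\mathbf EU^\lambda$ has derivative at most $120n$. Its limit at $\lambda=0$ is $\mathbf E\log U$. Hence $Y=\log U-\mathbf E\log U$ satisfies
$$
\mathbf Ee^{\lambda Y}\le e^{120n\lambda^2},\qquad|\lambda|\le1/2.
$$
Choose $\lambda=\frac12\min\{1,\sqrt{p/n}\}$. Then $\mathbf Ee^{\lambda|Y|}\le2e^{30p}$, so
$$
(\mathbf E|Y|^p)^{1/p}\le2e^{30}p/\lambda\le4e^{30}(p+\sqrt{pn}).
$$
Together with (4.9), this proves the lemma. $\square$

**Proposition 4.5.** *If $\varphi\in\mathrm{BMO}(\mathbb R^n)$ and $\varepsilon(\varphi)<1/2$, then $\operatorname{dist}_p(\varphi)\le C(p+\sqrt{pn})$, with an absolute constant $C$.*

*Proof.* We have $e^{2\varphi}\in A_2$. By Jones's theorem [6], every $A_2$ weight is a quotient of two $A_1$ weights. Thus $\varphi=\log w_1-\log w_2$, where $M(w_i^2)\le Aw_i^2$ a.e. for some finite $A$. Let
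$$
V_i=\sum_{k\ge0}5^{-k}T^kw_i.
$$
By Lemma 4.3, $w_i\le V_i\le A'w_i$ a.e., for some finite $A'$ depending on $A$ and $n$. Hence $\varphi-(\log V_1-\log V_2)$ is bounded. Since $TV_i\le5V_i$, Lemma 4.4 applies to both $V_1$ and $V_2$. $\square$

## 5. Optimizers and converse inequalities

The weight $|x|^s$ belongs to $A_2(\mathbb R^n)$ exactly when $|s|<n$. Therefore $\varepsilon(n\log|x|)=1$. For $n=1$ the same is true on $(-1,1)$.

**Lemma 5.1.** *On $\mathbb R$ and on $(-1,1)$, we have $\operatorname{dist}_p(\log|x|)\ge K_p$.*

*Proof.* It suffices to treat $(-1,1)$. Let $\psi=\log|x|-b$ with $b$ bounded, and set
$$
\psi_N(x)=\frac1{2N}\int_0^N\big(\psi(e^{-t}x)+\psi(-e^{-t}x)\big)\,dt.
$$
By Minkowski's inequality, $\|\psi_N\|_{\mathrm{BMO}^p}\le\|\psi\|_{\mathrm{BMO}^p}$. With $\beta(t)=\frac12(b(e^{-t})+b(-e^{-t}))$, we have
$$
\psi_N(x)=\log|x|-\frac N2-\frac1N\int_{-\log|x|}^{N-\log|x|}\beta(t)\,dt.
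$$
The last average differs from the constant $N^{-1}\int_0^N\beta$ by at most $2\|b\|_\infty\big|\log|x|\big|/N$. So, modulo constants, $\psi_N\to\log|x|$ in $L^p(-1,1)$. By (2.1), $\|\psi\|_{\mathrm{BMO}^p}\ge K_p$. $\square$

The next lemma rests on a comparison of averages at two scales with loss $\sqrt n$. Comparisons with this loss, between cubes and certain rectangles, go back to Wik [13].

**Lemma 5.2.** *On $\mathbb R^n$, we have $\operatorname{dist}_p(n\log|x|)\ge c\,(p+\sqrt{pn})$, with an absolute constant $c>0$.*

*Proof.* Let $\psi=n\log|x|-b$ with $b$ bounded, and let $\nu=\|\psi\|_{\mathrm{BMO}^p}$. For any bounded random vector $Z$ with a bounded density, and any $\theta>1$,
$$
\sup_{r>0}\big|\mathbf E\psi(\theta rZ)-\mathbf E\psi(rZ)\big|\ge n\log\theta.\tag{5.1}
$$
Indeed, the sum of these differences over $r=1,\theta,\dots,\theta^{N-1}$ is at least $Nn\log\theta-2\|b\|_\infty$.

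First take $Z$ uniform on $[0,1]^n$ and $\theta=e^{p/n}$. Then (5.1) compares means over nested cubes with volume ratio $e^p$. By Hölder's inequality these means differ by at most $e\nu$, so $\nu\ge p/e$. It remains to prove that $\nu\ge c\sqrt{pn}$ when $p\le n$.

Let $X_1,\dots,X_6$ be independent and uniform on $[0,1]^n$. Put $Y=X_1+X_2+X_3$ and $u_r(x)=\mathbf E\psi(x+rY)$. Revealing $X_1,X_2,X_3$ in turn expresses $\psi(x+rY)-u_r(x)$ as a sum of three martingale differences. By Jensen's inequality, each has $L^p$ norm at most $\nu$. Thus
$$
\big(\mathbf E|\psi(x+rY)-u_r(x)|^p\big)^{1/p}\le3\nu.\tag{5.2}
$$

The density of $Y$ is $\gamma(y)=\prod_i\omega(y_i)$, where $\omega=\chi_{[0,1]}*\chi_{[0,1]}*\chi_{[0,1]}$. The function $\omega$ is $C^1$, is positive on $(0,3)$, and equals $t^2/2$ and $(3-t)^2/2$ near the two ends of its support. Hence $\sqrt\omega$ is Lipschitz. So there is an absolute $\delta\in(0,1)$ such that, for $|s|\le\delta\sqrt{p/n}$,
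$$
\int\sqrt{\omega(t)\omega(t-s)}\,dt=1-\frac12\int\big(\sqrt{\omega(t)}-\sqrt{\omega(t-s)}\big)^2dt\ge1-\frac p{2n}\ge e^{-p/n}.
$$

Let $|h|_\infty\le\delta\sqrt{p/n}$ and $\gamma_h=\gamma(\cdot-h)$. Then $\int\sqrt{\gamma\gamma_h}\ge e^{-p}$, and the Cauchy–Schwarz inequality gives $\int\min\{\gamma,\gamma_h\}\ge\frac12e^{-2p}$. By (5.2), in $L^p(\min\{\gamma,\gamma_h\}\,dy)$ the function $\psi(x+ry)$ is within $3\nu$ of each of the constants $u_r(x)$ and $u_r(x+rh)$. Therefore
$$
|u_r(x+rh)-u_r(x)|\le12e^2\nu.
$$
Chaining such steps, we get
$$
|u_r(x')-u_r(x)|\le C\nu\sqrt{n/p}\quad\text{whenever }|x'-x|_\infty\le r.\tag{5.3}
$$

Finally, let $Z=X_1+\dots+X_6$, and pass from $rZ$ to $2rZ$ by doubling one summand at a time. At each step, three of the other five summands share a coefficient $r'\in\{r,2r\}$. Averaging over those three replaces $\psi$ by $u_{r'}$. The step moves the argument of $u_{r'}$ by at most $r\le r'$ in each coordinate. By (5.3),
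$$
|\mathbf E\psi(2rZ)-\mathbf E\psi(rZ)|\le6C\nu\sqrt{n/p}.
$$
Now (5.1) with $\theta=2$ gives $\nu\ge c\sqrt{pn}$. $\square$

## 6. Proofs of the main inequalities

*Proof of Theorem 2.1.* On $\mathbb R$, apply Proposition 4.2 to $\varphi/\varepsilon$ with $\varepsilon>\varepsilon(\varphi)$, and let $\varepsilon$ decrease to $\varepsilon(\varphi)$.

If $\varphi$ is given on a bounded interval $Q$, extend it to $\mathbb R$ by successive even reflections. We check that this does not increase $\varepsilon(\varphi)$. Let $w=e^{\varphi/\varepsilon}\in A_2(Q)$. An interval $I$ with $|I|\le|Q|$ folds, at most two-to-one, onto an interval $I'\subset Q$ with $|I'|\le|I|$. Hence $\langle w^{\pm1}\rangle_I\le2\langle w^{\pm1}\rangle_{I'}$. If $|I|>|Q|$, then $\langle w^{\pm1}\rangle_I\le3\langle w^{\pm1}\rangle_Q$. So the extension of $w$ is in $A_2(\mathbb R)$.

The estimate on $Q$ now follows by restriction. The equality cases follow from Lemma 5.1. $\square$

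*Proof of Theorem 2.3.* The upper bound follows from Proposition 4.5 by homogeneity. The lower bound follows from Lemma 5.2, since $\varepsilon(n\log|x|)=1$. $\square$

## 7. The cases $p=2$ and $p=1$

To obtain Corollary 2.2, it remains to evaluate (2.1).

### 7.1. $p=2$

On $(-\alpha,1-\alpha)$, the function $\log|x|$ is distributed as $\xi+\log X$. Here $X$ is uniform on $(0,1)$, and $\xi$ is independent of $X$ and takes the values $\log\alpha$ and $\log(1-\alpha)$ with probabilities $\alpha$ and $1-\alpha$. Writing $(1-\alpha)/\alpha=e^{2s}$, we find that the variance is
$$
1+\alpha(1-\alpha)\log^2\frac{1-\alpha}\alpha=1+\frac{s^2}{\cosh^2s}.
$$
The maximum occurs where $s\tanh s=1$, and its value there is $s^2$. Hence $K_2=1.1996\ldots$

### 7.2. $p=1$

The mean of $\log|x|$ on $(-\alpha,1-\alpha)$ is $\log x_\alpha$, where $x_\alpha=e^{-1}\alpha^\alpha(1-\alpha)^{1-\alpha}$. Integrating $2(\log x_\alpha-\log|x|)_+$ gives
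$$
\operatorname{osc}_1\big(\log|x|,(-\alpha,1-\alpha)\big)=
\begin{cases}
2x_\alpha+2\alpha(1-\alpha)\log\dfrac{1-\alpha}\alpha,&\alpha\le x_\alpha,\\[2mm]
4x_\alpha,&\alpha\ge x_\alpha.
\end{cases}
$$
The constant $K_1$ is the maximum of this function on $[0,1/2]$. Numerically, it is attained near $\alpha=0.12$ and is approximately $0.93$.
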